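# The Logit Plug-in Estimator Needs No Regularity Conditions

Claude

*Autonomous unpublished manuscript*

*Abstract.* Freedman proved that the plug-in estimator from a logistic regression is consistent in a randomized experiment, provided the covariate takes finitely many values. We remove all conditions on the covariates and responses, and find the rate. With $n$ subjects and $d$ coefficients, the mean absolute error is at most a constant times $n^{-1/2}+(d\log^2 n)/n$, in every study population. The covariates may have any size, and the data may be separated. Examples show that the bound is sharp apart from the logarithmic factor. If the fitted values are stable, asymptotic normality follows for $d\log^2 n=o(\sqrt n)$.

*Key words and phrases:* Randomization, logistic regression, plug-in estimator, many covariates, separation, Gibbs distribution.

## 1. INTRODUCTION

Freedman (2008) proposed estimating the success rates in an experiment by averaging the predictions of a fitted logit model. He proved consistency for one covariate with finitely many values. Later work allows more general covariates, under conditions that make the fit settle down. We show that randomization is enough, and that the error is of order $n^{-1/2}+d/n$, up to logarithms in the second term.

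The setup and the bounds come first. Examples then show how far the bounds could be improved. Implications and earlier work are discussed next, and the proofs are in Section 8.

## 2. NEYMAN'S MODEL

Subject $i=1,\dots,n$ has responses $Y_i^T,Y_i^C\in\{0,1\}$ to treatment and control, and a covariate vector $Z_i\in\mathbb R^{d-2}$, where $d\ge3$. None of these is random (Neyman, 1923). The treatment group $T$ is a simple random sample of size $n_T=n\pi_T$. The other $n_C=n\pi_C$ subjects form the control group $C$. Write $X_i$ for the indicator of $i\in T$. The parameters are

$$\alpha^T=\frac1n\sum_i Y_i^T,\qquad \alpha^C=\frac1n\sum_i Y_i^C,\qquad \Delta=\operatorname{logit}\alpha^T-\operatorname{logit}\alpha^C .$$

Our only standing assumption is that $\pi_T,\pi_C\ge\pi_0>0$. The letters $K$ and $c$ denote positive constants that depend only on $\pi_0$; they may change from line to line. Norms are Euclidean, and

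$$D=d\log^2 n .$$

## 3. THE LOGIT FIT AND THE PLUG-IN ESTIMATOR

Put $\psi(t)=\log(1+e^t)$ and $\sigma=\psi'$. For $\beta=(\beta_1,\beta_2,\beta_3)\in\mathbb R^d$, the modeled log odds under treatment and control are

$$\eta_i(\beta)=\beta_1+\beta_2+\beta_3\cdot Z_i,\qquad \zeta_i(\beta)=\eta_i(\beta)-\beta_2 .$$

The corresponding losses are $\ell_i^T=\psi(\eta_i)-Y_i^T\eta_i$ and $\ell_i^C=\psi(\zeta_i)-Y_i^C\zeta_i$. Both are nonnegative. With assignment vector $x$, the negative log likelihood is

$$G_x(\beta)=\sum_i\big[x_i\ell_i^T(\beta)+(1-x_i)\ell_i^C(\beta)\big].$$

The maximum likelihood estimator (MLE) need not exist. We therefore allow any *fit with tolerance* $\gamma\in[0,1]$. This means any rule $\hat\beta$ such that, for every possible assignment $x$,

$$G_x(\hat\beta(x))\le\inf G_x+\gamma .$$

For $\gamma>0$ there is always such a rule, and it may be chosen to give the MLE whenever the MLE exists. The predictions are $\hat p_i^T=\sigma(\eta_i(\hat\beta))$ and $\hat p_i^C=\sigma(\zeta_i(\hat\beta))$. Their averages over all $n$ subjects are the plug-in estimators $\tilde\alpha^T$ and $\tilde\alpha^C$. Finally, $\tilde\Delta=\operatorname{logit}\tilde\alpha^T-\operatorname{logit}\tilde\alpha^C$.

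For $w\in\mathbb R^n$, define the *imbalance*

$$W(w)=\sum_i(X_i-\pi_T)w_i .$$

Let $S=\sum_{i\in T}(\hat p_i^T-Y_i^T)$. Rearranging terms gives

$$(1)\qquad n_T(\tilde\alpha^T-\alpha^T)=W(Y^T-\hat p^T)+S,\qquad |S|\le\sqrt{n\gamma}.$$

The bound on $S$ holds because $S=\partial G_X/\partial\beta_2$ at $\hat\beta$, while $\partial^2G_X/\partial\beta_2^2\le n/4$. Changing $\beta_2$ can therefore lower $G_X$ by at least $2S^2/n$.

## 4. ERROR BOUNDS

The following bounds hold for every population and every fit. First, for $t>0$,

$$(2)\qquad P\Big\{|\tilde\alpha^T-\alpha^T|>K\sqrt{(d+t)/n}\Big\}\le e^{-t}.$$

This comes from a routine uniform law of large numbers. It gives consistency when $d=o(n)$, but gives the root-$n$ rate only for bounded $d$. The main result is

$$(3)\qquad E|\tilde\alpha^T-\alpha^T|\le K\Big(\frac1{\sqrt n}+\frac{d\log^2n}{n}\Big).$$

A refinement identifies the leading term. Let $p\in[0,1]^n$ be any nonrandom vector. Put $\delta^2=E\|\hat p^T-p\|^2/n$ and $\kappa=D/\sqrt n$. Then

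$$(4)\qquad \sqrt n\,E\Big|\tilde\alpha^T-\alpha^T-\frac{W(Y^T-p)}{n_T}\Big|\le K\big(\sqrt\gamma+\delta+\kappa^{1/3}+\kappa\big).$$

Taking $p=Y^T$ in (4) gives (3). The model is symmetric in the two arms, so the same bounds hold for $\tilde\alpha^C$, with $W$ replaced by $-W$.

## 5. EXAMPLES

### Both Terms Are Needed

Suppose $3\le d\le cn$ with $c$ small, and let $m=d-2$. The covariates are dummy variables for $m$ small strata. Each small stratum has three subjects, with $(Y^T,Y^C)$ equal to $(1,1)$, $(0,0)$ and $(0,1)$. The remaining subjects form a large stratum with $Z_i=0$, divided as evenly as possible between $(1,1)$ and $(0,0)$.

Outside an event of probability $O(e^{-cn})$, the observed success rate in the large stratum lies in $[1/4,3/4]$ in both arms. The MLE then exists and is unique, because every nonzero direction sends some term of $G_X$ to infinity. We use the MLE, and ignore the exceptional event, which changes the expected error by $O(e^{-cn})$.

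By the likelihood equations for the two arms, $\sigma(\hat\beta_1)$ and $\sigma(\hat\beta_1+\hat\beta_2)$ are within $O(m/n)$ of those two success rates. So $\theta=|\hat\beta_1|+|\hat\beta_2|$ has mean $O(m/n+n^{-1/2})$, and $\hat p_i^T=\frac12+O(\theta)$ in the large stratum.

Let $h(j)$ be the $(0,1)$ subject in small stratum $j$. The three fitted probabilities in that stratum add to $2-X_{h(j)}$. Hence $\hat p_i^T=(2-X_{h(j)})/3+O(\theta)$ there. Since $W$ vanishes on constants,

$$W(\hat p^T)=\sum_{j=1}^m\Big(\frac16-\frac{X_{h(j)}}3\Big)\sum_{i\in\text{stratum }j}(X_i-\pi_T)+O(m\theta).$$

Each of the $m$ summands has mean $-\frac13\pi_T\pi_C[1-2/(n-1)]$. By (1), the bias is

$$E(\tilde\alpha^T-\alpha^T)=\frac{\pi_Cm}{3n}\big[1+O(m/n+n^{-1/2})\big].$$

Also $|W(\hat p^T)|\le3m$. And $E|W(Y^T)|\ge c\sqrt n$, since $W(Y^T)$ is a centered hypergeometric variable with variance of order $n$ and fourth moment $O(n^2)$. Together these give

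$$(5)\qquad E|\tilde\alpha^T-\alpha^T|\ge c\,(n^{-1/2}+d/n).$$

For $d>cn$, pad the example with covariates that vanish identically. The bias then stays away from 0 for large $n$.

### One Logarithm Is Needed for General Fits

Suppose $4\le d\le cn$. Let all responses be 0, and let $Z_i=(i,i^2,\dots,i^{d-2})$. Take $m=\lfloor(d-2)/2\rfloor$ disjoint blocks of $b=\lfloor n/m\rfloor$ consecutive subjects. In each block, mark a longest run of controls.

There is a polynomial $Q$ of degree at most $2m$ that is positive at the marked subjects and negative at the others. Choose $\hat\beta$ with $\eta_i=MQ(i)$ and $\hat\beta_2=M^2$. As $M\to\infty$, the loss tends to 0. For large $M$ this is a fit with any prescribed tolerance $\gamma>0$, and $n\tilde\alpha^T$ is at least half the number of marked subjects.

Cut a block into segments of length $r=\lfloor c\log b\rfloor$. A segment consists of controls with probability at least $(\pi_C/2)^r\ge b^{-1/2}$. These events are negatively correlated. By Chebyshev's inequality, one of them occurs with probability at least $1/2$. Since $\alpha^T=0$,

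$$(6)\qquad E(\tilde\alpha^T-\alpha^T)\ge c\,(d/n)\log(n/d).$$

### The Limit Need Not Be Normal

Take $d=3$ and $\gamma=1/n$, and let $\pi_T$ converge. Subject 1 has $Z_1=n^3$ and responses $(0,1)$. The others are divided as evenly as possible between $Z=1$ with responses $(1,1)$, and $Z=-1$ with responses $(0,0)$.

If subject 1 is a control, the data are separated, so $G_X(\hat\beta)\le1/n$. With probability tending to 1, both other kinds of subject appear in $T$. Then $|\tilde\alpha^T-\alpha^T|\le2/n$.

If subject 1 is treated, use $G_X(\hat\beta)\le n\log2+1$. The losses of subject 1 and of one treated success force $(n^3-1)\hat\beta_3\le4n$. If $\hat\beta_3<0$, pair successes with failures within each arm, omitting subject 1. All but $O_P(\sqrt n)$ subjects can be paired, and each pair has loss at least $2\log2+|\hat\beta_3|$. Thus $\hat\beta_3=O_P(n^{-1/2})$ whatever its sign, and $W(\hat p^T)=O_P(1)$. By (1), $\tilde\alpha^T-\alpha^T=W(Y^T)/n_T+O_P(1/n)$.

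So the limit law of $\sqrt n(\tilde\alpha^T-\alpha^T)$ mixes a point mass with a normal distribution.

## 6. EXTENSIONS AND IMPLICATIONS

Consider any sequence of populations with $\alpha^T$ and $\alpha^C$ bounded away from 0 and 1. If $d=o(n)$, then $\tilde\Delta-\Delta\to0$ almost surely, by (2) and the Borel–Cantelli lemma. By (3), $\tilde\Delta-\Delta=O_P(n^{-1/2}+D/n)$.

The last example shows that normality needs a further hypothesis. Following Guo and Basse (2023), call the fit *stable* if there are nonrandom $p^T,p^C\in[0,1]^n$ with

$$\big(\|\hat p^T-p^T\|^2+\|\hat p^C-p^C\|^2\big)/n\to0\quad\text{in probability}.$$

No rate is required. Suppose the fit is stable, $\gamma\to0$, and $D=o(\sqrt n)$. Put $e^T=(Y^T-p^T)/[\alpha^T(1-\alpha^T)]$, and define $e^C$ likewise. By (4) and the delta method,

$$\tilde\Delta-\Delta=W(e^T)/n_T+W(e^C)/n_C+o_P(n^{-1/2}).$$

The linear part has variance

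$$V=s^2(e^T)/n_T+s^2(e^C)/n_C-s^2(e^T-e^C)/n,$$

where $s^2$ is the population variance with divisor $n-1$. The summands are bounded. If $nV$ stays away from 0, the finite-population central limit theorem (Li and Ding, 2017) shows that $(\tilde\Delta-\Delta)/\sqrt V$ is asymptotically standard normal. By stability and the law of large numbers,

$$\hat V=\frac{\sum_{i\in T}(Y_i^T-\hat p_i^T)^2}{[n_T\tilde\alpha^T(1-\tilde\alpha^T)]^2}+\frac{\sum_{i\in C}(Y_i^C-\hat p_i^C)^2}{[n_C\tilde\alpha^C(1-\tilde\alpha^C)]^2}\ \ge\ V-o_P(1/n).$$

The Wald interval based on $\hat V$ is therefore asymptotically conservative.

Bounds (2)–(4) also hold when the two arms are fitted separately. For the treatment arm, set $\ell_i^C=0$, delete $\beta_2$, and use the intercept to bound $S$. The proofs then apply with no slabs and with $u_i=\ell_i^T$.

In practice, outlying covariates and separation cannot spoil the order of accuracy of the point estimate. Too many covariates can, and the trouble starts near $d=\sqrt n$.

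One gap remains. The upper bound (3) has $\log^2n$, where the lower bound (6) has $\log(n/d)$. We do not know whether the second logarithm is needed, or whether any is needed when the MLE exists.

## 7. LITERATURE REVIEW

Freedman (2008) assumes that the covariate takes finitely many values, and that every combination of covariate and responses has a positive limiting frequency. Rosenblum and van der Laan (2010) treat generalized linear models when the subjects are sampled independently from a larger population.

The closest work in Neyman's model is Guo and Basse (2023). With dimension fixed, they prove consistency for stable fits. They obtain a linear expansion under an additional entropy condition, and note that Vapnik–Chervonenkis (VC) classes satisfy it. Our (2) is a small step from that observation. Cohen and Fogarty (2024) add a calibration step. Qu, Du and Li (2024) develop a general theory for estimating equations, under smoothness and nondegeneracy conditions.

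For least squares with growing dimension, see Lei and Ding (2021) and Lu, Yang and Wang (2023). For generalized linear models, Zhang, Liu and Chu (2025) compute the $1/n$ term of the bias and bound its coefficient by a multiple of the dimension. They assume fixed dimension, independent sampling and moment conditions. Zhao et al. (2026) modify the estimator by a jackknife to accommodate many covariates. Alene, Van Lancker and Vansteelandt (2026) review and compare such remedies. Our lower bounds concern the unmodified estimator. We know of no earlier bound like (3) or (4) that is free of conditions on the covariates.

Several devices in the proof are borrowed. Sampling from a Gibbs distribution limits the influence of any one subject; this is the exponential mechanism of McSherry and Talwar (2007). Limited influence controls overfitting (Bousquet and Elisseeff, 2002; Dwork et al., 2015). Catoni (2007) compares Gibbs distributions at different temperatures, and Asadi and Abbe (2019) combine them with chaining. Lemmas 5 and 7 adapt Stein's method of exchangeable pairs, as used by Chatterjee (2007).

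## 8. PROOFS

Write $\hat p=\hat p^T$. By *coin tossing* we mean the design in which the $X_i$ are independent with mean $\pi_T$. Under coin tossing, $\sum X_i=n_T$ has probability at least $1/(n+1)$, because $n_T$ is the mode. Hence

$$(7)\qquad P(A)\le(n+1)\,P_{\rm coin}(A)\quad\text{for every event }A.$$

A *half-space* is a set of the form $\{i:b_0+b\cdot Z_i>0\}$. Half-spaces have VC dimension at most $d-1$. By Sauer's lemma there are at most $(n+1)^d$ of them.

We begin with (2). Since $\hat p_i=\int1\{\eta_i(\hat\beta)>s\}\sigma'(s)\,ds$, we have $|W(\hat p)|\le M$, where $M$ is the maximum of $|W(1_H)|$ over half-spaces $H$. Under coin tossing, $EM\le K\sqrt{nd}$. This is Dudley's entropy bound for a VC class (Vershynin, 2018, Section 8.3). By the bounded-differences inequality, each of $M-EM$, $|W(Y^T)|$ and $|\sum X_i-n_T|$ exceeds $\sqrt{nt}$ with probability at most $2e^{-2t}$.

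Changing $|\sum X_i-n_T|$ randomly chosen assignments in the oversized arm converts coin tossing into the actual design. It changes $M$ and $W(Y^T)$ by at most that number. Now (2) follows from (1), on replacing $t$ by $t+2$.

The remaining objective is to show that, for nonrandom $p\in[0,1]^n$,

$$(8)\qquad E|W(\hat p-p)|\le K\big\{(E\|\hat p-p\|^2)^{1/2}+(nD)^{1/3}+D\big\}.$$

Together with (1), this gives (4). The left side is at most $n$, so we may assume $n\ge3$ and $D\le n$.

The fit itself may react violently to a change in one assignment. We therefore connect it, through a sequence of randomized fits, to one that barely reacts at all. A subject contributes bias to a step only if its prediction moves in that step. Convexity limits the total movement.

### From One Arm to the Whole Population

For $a>0$, let

$$f_a(s,t)=|\sigma(s)-\sigma(t)|\min(1,|s-t|/a).$$

LEMMA 1. *Outside an event of probability $n^{-2}$,*

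$$\sum_{i=1}^nw_i\le K\sum_{i\in T}w_i+Kd\log n$$

*simultaneously for all $\beta,\beta',a$, when $w_i$ is any of*

$$f_a(\eta_i(\beta),\eta_i(\beta')),\qquad[\sigma(\eta_i(\beta))-\sigma(\eta_i(\beta'))]^2,\qquad\min(1,\ell_i^T(\beta)/a).$$

*The same holds for $w_i=\min(1,\ell_i^C(\beta)/a)$, with $C$ in place of $T$.*

PROOF. Let $\mathcal A$ consist of the Boolean combinations of four half-spaces and the sets $\{Y_i^T=1\}$, $\{Y_i^C=1\}$. Then $\log|\mathcal A|\le Kd\log n$. Under coin tossing, Chernoff's bound gives $P\{|A\cap T|\le\pi_T|A|/2\}\le e^{-\pi_T|A|/8}$, and likewise for $C$. By (7) and a union bound, the asserted inequalities hold for all $w=1_A$ with $A\in\mathcal A$.

They extend to mixtures of these indicators, and each listed vector is such a mixture. Indeed, $|\sigma(s)-\sigma(t)|$ is the probability that exactly one of $s,t$ exceeds a logistic variable. Next, $\min(1,y/a)$ is the probability that $y$ exceeds a uniform variable on $[0,a]$. Finally, $\ell_i^T=\psi(\pm\eta_i)$ and $\ell_i^C=\psi(\pm\zeta_i)$, with signs determined by the responses. □

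The sums in Lemma 1 are at most $n$, so the exceptional event will be negligible when we take expectations.

### Randomized Fits

Choose $\epsilon>0$ so that $\epsilon\|\hat\beta(x)\|^2\le1$ for each of the finitely many possible assignments. Put $F_x(\beta)=G_x(\beta)+\epsilon\|\beta\|^2$. Then

$$F_x(\hat\beta(x))\le\min F_x+2,\qquad \min F_x\le F_x(0)=n\log2 .$$

The *Gibbs distribution* $\rho_{x,\lambda}$ at temperature $\lambda$ has density proportional to $\exp(-F_x/\lambda)$.

Partition the $\beta_2$-axis into *slabs*: the half-lines $(-\infty,-2n)$ and $[2n,\infty)$, and $4n^2$ intervals of length $1/n$. Let $k$ be the least odd integer exceeding $400\log n$.

A *batch* at temperature $\lambda$ is generated as follows, given $X=x$. Choose a slab $J$ with probability $\rho_{x,\lambda}\{\beta_2\in J\}$. Then draw $k$ independent points from $\rho_{x,\lambda}$ conditioned on $\beta_2\in J$. Each point has marginal law $\rho_{x,\lambda}$. The *prediction vector* $v$ of the batch has $v_i$ equal to the median of the $k$ values of $\sigma(\eta_i)$. Different batches are independent given $X$.

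LEMMA 2. *Condition on $X=x$.*

(a) *If $\beta$ has law $\rho_{x,\lambda}$, then $EF_x(\beta)\le\min F_x+\lambda d$.*

(b) *If $\beta,\beta'$ are any two of the $2k$ points in batches at temperatures $\lambda$ and $2\lambda$, then*

$$E\sum_{i\in T}\big[\sigma(\eta_i(\beta))-\sigma(\eta_i(\beta'))\big]\big[\eta_i(\beta)-\eta_i(\beta')\big]\le4\lambda d .$$

PROOF. Let $\beta$ have density proportional to $e^{-F_x/\lambda}$ on a product of intervals, and let $b$ be a point of that set. Integrate by parts in each coordinate. The boundary terms are nonpositive, so

$$(9)\qquad E\big[(\beta-b)\cdot\nabla F_x(\beta)\big]\le\lambda d .$$

For (a), take $b$ to be the minimizer and use convexity.

For (b), apply (9) to each point, with the other point as $b$. If the points come from the same batch, first condition on its slab. Adding the two inequalities gives

$$E\big[(\beta-\beta')\cdot(\nabla F_x(\beta)-\nabla F_x(\beta'))\big]\le4\lambda d.$$

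Every convex term of $F_x$ contributes nonnegatively to the left side. The treated subjects contribute the sum in (b). □

LEMMA 3. *Let $v$ be the prediction vector at temperature $\lambda$. Then*

$$E\|v-\hat p\|^2\le K(\lambda d+d\log n).$$

*If $\lambda=1$, then $E|W(v-\hat p)|\le KD$.*

PROOF. Let $\beta^*$ minimize $F_x$. The quantity $\psi(t)-\psi(s)-\sigma(s)(t-s)$ is a Bernoulli relative entropy, so Pinsker's inequality bounds it below by $2[\sigma(t)-\sigma(s)]^2$. Since $\nabla F_x(\beta^*)=0$,

$$F_x(\beta)-\min F_x\ge2\sum_{i\in T}\big[\sigma(\eta_i(\beta))-\sigma(\eta_i(\beta^*))\big]^2 .$$

Apply this to $\hat\beta$ and to a point $\beta$ of the batch. Lemma 2(a) gives

$$E\sum_{i\in T}[\sigma(\eta_i(\beta))-\hat p_i]^2\le\lambda d+2.$$

Lemma 1 extends the sum to all subjects. At least half the batch predictions for subject $i$ are as far from $\hat p_i$ as their median is. This proves the first assertion.

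For the second, round all predictions down to multiples of $1/n$. The rounded vector $(\sigma(\eta_i(\beta)))_i$ is determined by fewer than $n^2$ linear inequalities in $\beta$. By Sauer's lemma it has at most $(n^2+1)^d$ values. Rounding commutes with medians. So the difference $w$ between the rounded $v$ and the rounded $\hat p$ lies in a fixed set of size at most $(n^2+1)^{d(k+1)}$.

By Hoeffding's inequality and (7), outside an event of probability $n^{-2}$, every $w$ in this set satisfies $|W(w)|\le K\|w\|\sqrt{dk\log n}$. Rounding changes the imbalance and the norm by at most 2. The first assertion now gives $E|W(v-\hat p)|\le Kd\log^{3/2}n\le KD$. □

### Two Auxiliary Inequalities

LEMMA 4. *Let $\xi$ have a log-concave density on the line. Let $I$ be its interquartile interval, of length $s$, and put $\tau=\operatorname{dist}(\xi,I)/s$. Then $Ee^{\tau/2}\le e^{1/2}$.*

PROOF. The function $t\mapsto P(\xi>t)$ is log-concave, and falls from $3/4$ to $1/4$ across $I$. At distance $ts$ to the right of $I$, it is therefore at most $3^{-t}/4$. The left tail is similar, so $P(\tau>t)\le3^{-t}/2$. Integrating gives $Ee^{\tau/2}\le1+1/(4\log3-2)<e^{1/2}$. □

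LEMMA 5. *Let $X$ have any distribution on $\{0,1\}^n$, and put $q_i=P(X_i=1\mid X_j,\ j\ne i)$. Fix $h\in[-1,1]^n$ and $B\ge0$. Let $\mathcal B$ be the event that $\sum_i|h_i||q_i-\pi_T|>B$. Then*

$$P\big\{|W(h)|>B+k+2\sqrt k\,\|h\|\big\}\le2nP(\mathcal B)+2e^{-k}.$$

PROOF. Assume $h\ne0$ and write $W=W(h)$. Set

$$\theta=\min(1,\sqrt k/\|h\|),\quad t_1=B+\theta\|h\|^2,\quad t=t_1+k/\theta,\quad\varphi(w)=e^{\theta\min(w,t)} .$$

Let $W^1$ and $W^0$ be the values of $W$ when $X_i$ is set to 1 and to 0. Conditioning on the other coordinates,

$$h_iE[(X_i-q_i)\varphi(W)]=h_iE\big\{q_i(1-q_i)[\varphi(W^1)-\varphi(W^0)]\big\}\le\tfrac e4\,\theta h_i^2E\varphi(W).$$

Also

$$E\Big[\sum_ih_i(q_i-\pi_T)\varphi(W)\Big]\le BE\varphi(W)+nP(\mathcal B)e^{\theta t}.$$

Adding gives $E[(W-t_1)\varphi(W)]\le nP(\mathcal B)e^{\theta t}$. On the other hand, for every $w$,

$$(w-t_1)\varphi(w)\ge(k/\theta)e^{\theta t}1\{w\ge t\}-e^{\theta t_1}/\theta .$$

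Hence $P(W\ge t)\le nP(\mathcal B)+e^{-k}$. Finally, $t\le B+k+2\sqrt k\|h\|$. Repeat the argument with $-h$. □

### Neighboring Temperatures

LEMMA 6. *Let $1\le\lambda\le n$. Let $v,v'$ be the prediction vectors at temperatures $\lambda$ and $2\lambda$. Then*

$$E|W(v-v')|\le K\big(d\log n+\sqrt{\lambda d\log n}\big).$$

PROOF. Put $a=\lambda/k$. For each subject $i$ and each batch, take the $\lceil k/8\rceil$th smallest and the $\lceil k/8\rceil$th largest values of $\eta_i$. Let $\hat I_i=[s_i,t_i]$ be the smallest interval containing these four numbers. It contains both medians, so $|v_i-v_i'|\le\sigma(t_i)-\sigma(s_i)$. Put

$$\Xi=\sum_if_a(s_i,t_i).$$

We will show that, with probability at least $1-Kn^{-3}$,

$$(10)\qquad|W(v-v')|\le9\Xi+2k+2\sqrt k\,\|v-v'\| .$$

*Step 1: the effect of one assignment.* Fix a slab $J$. Let $\chi_i=0$ if $J$ is bounded, $\chi_i=Y_i^C$ if $J=[2n,\infty)$, and $\chi_i=Y_i^C-1$ if $J=(-\infty,-2n)$. Put

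$$u_i(\beta)=\ell_i^T(\beta)-\ell_i^C(\beta)+\chi_i\beta_2 .$$

There is a function $g_i$, with Lipschitz constant 2, such that

$$(11)\qquad|u_i(\beta)-g_i(\eta_i(\beta))|\le1/n+(|\eta_i(\beta)|-n)_+\quad\text{when }\beta_2\in J.$$

For bounded $J$, replace $\beta_2$ by an endpoint of $J$. This changes $\ell_i^C$ by at most $1/n$, and leaves a function of $\eta_i$. For the half-lines,

$$u_i=\ell_i^T+\chi_i\eta_i-\psi(\pm\zeta_i),$$

with the plus sign on the right half-line and the minus sign on the left. In either case,

$$0\le\psi(\pm\zeta_i)\le\psi(|\eta_i|-2n)\le e^{-n}+(|\eta_i|-n)_+ .$$

This proves (11).

A *label* is a pair $(J,\nu)$, with $J$ a slab and $\nu$ an integer in $[-n,n]$. For every $x\in\{0,1\}^n$, put

$$F_x^{J,\nu}(\beta)=F_x(\beta)+\Big[\nu-\sum_i(1-x_i)\chi_i\Big]\beta_2 .$$

This function is convex, and $F_x^{J,\nu}-\sum_ix_iu_i$ does not depend on $x$. A *labeled batch* at temperature $\lambda$ consists of $k$ independent draws from the density proportional to $\exp(-F_x^{J,\nu}/\lambda)1\{\beta_2\in J\}$. Given $x$ and its slab, an actual batch is a labeled batch with $\nu=\sum_i(1-x_i)\chi_i$.

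In Steps 2 and 3, the assignment is by coin tossing, and the two batches have fixed labels. The labels may differ.

*Step 2: the conditional bias of each assignment.* Given $X$, the value of $\eta_i$ at a draw has a log-concave density, because marginals of log-concave densities are log-concave (Prékopa, 1973). For a given subject and batch, let $I$, $s$ and $\tau$ be as in Lemma 4. Let $\tau_1,\dots,\tau_k$ be the values of $\tau$ at the draws.

Let $\mathcal G$ be the event that, for every subject and both batches,

$$I\subset\hat I_i\qquad\text{and}\qquad\tau_1+\dots+\tau_k\le3k .$$

The first requirement fails with probability at most $2e^{-k/32}$, by Hoeffding's inequality. The second fails with probability at most $e^{-k}$, by Lemma 4 and Markov's inequality. So $P(\mathcal G^c)\le6ne^{-k/32}$.

Let $q_i$ be the conditional probability that $X_i=1$, given the $2k$ draws and the other assignments. We claim that on $\mathcal G$,

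$$(12)\qquad|v_i-v_i'|\,|q_i-\pi_T|\le9f_a(s_i,t_i)+k/n .$$

If $t_i-s_i>a$, then $|v_i-v_i'|\le f_a(s_i,t_i)$, and (12) holds. Suppose next that $t_i-s_i\le a$ but $\hat I_i\not\subset[-n,n]$. Since $a\le n/2$, the interval $\hat I_i$ misses $(-n/2,n/2)$. So $|v_i-v_i'|\le e^{-n/2}\le1/n$, and again (12) holds.

In the remaining case, $t_i-s_i\le a$ and $\hat I_i\subset[-n,n]$. Consider either batch, with temperature $\lambda'\ge\lambda$. Let $u_0$ be the value of $g_i$ at an endpoint of $I$. Since $I\subset[-n,n]$, inequality (11) gives, throughout the slab,

$$|u_i(\beta)-u_0|\le3s(1+\tau)+1/n .$$

Changing $X_i$ multiplies the density of a draw by $e^{\pm(u_i-u_0)/\lambda'}$ and renormalizes it. At draw $l$, the log of the density ratio is therefore bounded in absolute value by

$$\frac{3s(1+\tau_l)+1/n}\lambda+\log E\exp\frac{3s(1+\tau)+1/n}\lambda .$$

Here the expectation is over a fresh draw, with the current value of $X$. We have $6s/\lambda\le6/k\le1$. By Jensen's inequality and Lemma 4, $\log Ee^{3s\tau/\lambda}\le3s/\lambda$. So the display is at most $(9s+3s\tau_l+2/n)/\lambda$.

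Sum over both batches and use $\mathcal G$. By Bayes' rule,

$$|\operatorname{logit}q_i-\operatorname{logit}\pi_T|\le36(t_i-s_i)/a+4k/n .$$

Since $\sigma'\le1/4$, this proves (12).

*Step 3: concentration.* Condition on the draws, so that $v-v'$ and $\Xi$ are fixed. Apply Lemma 5 with $h=v-v'$ and $B=9\Xi+k$. By (12), $\mathcal B\subset\mathcal G^c$. Averaging over the draws, (10) fails with probability at most

$$12n^2e^{-k/32}+2e^{-k}\le14n^{-10}.$$

*Step 4: the actual design.* Given $X=x$, the failure probability for actual batches is an average of failure probabilities for labeled batches. It is thus at most their sum over all pairs of labels. There are at most $Kn^6$ pairs. By (7) and Step 3, inequality (10) fails with probability at most $Kn^{-3}$, as claimed.

*Step 5: expectations.* At least $k/8$ draws have $\eta_i\le s_i$, and at least $k/8$ have $\eta_i\ge t_i$. The function $f_a$ increases when the interval between its arguments is enlarged. Consequently,

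$$\Xi\le\frac{64}{k^2}\sum_{\beta,\beta'}\ \sum_if_a(\eta_i(\beta),\eta_i(\beta')),$$

where $\beta,\beta'$ run over pairs of distinct draws. Now $f_a(s,t)\le[\sigma(s)-\sigma(t)](s-t)/a$. Lemmas 1 and 2(b) give

$$E\Xi\le K(\lambda d/a+d\log n)\le Kd\log n .$$

By Lemma 3, $E\|v-v'\|^2\le K(\lambda d+d\log n)$. Take expectations in (10), using $|W(v-v')|\le n$ where (10) fails. □

### The Highest Temperature

At this stage we work directly with the actual design, so that the leading term acquires no logarithm.

LEMMA 7. *Let $v$ be the prediction vector at temperature $\lambda$, and let $p\in[0,1]^n$ be nonrandom. Then*

$$E|W(v-p)|\le(E\|v-p\|^2)^{1/2}+K\big(\lambda^{-1}n\log n+D\big).$$

PROOF. Put $w=v-p$. Let $\mu_x$ be the law of the batch given $X=x$. If $x_i=1$ and $x_j=0$, let $x^{ij}$ be the assignment with $i$ and $j$ swapped. Let $\Theta_{ij}(x)$ be the total variation distance between $\mu_x$ and $\mu_{x^{ij}}$, that is, the largest difference between the probabilities of an event.

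For $r>0$, let $\varphi(t)$ be $t/r$ truncated to $[-1,1]$. Then $|t|\le t\varphi(t)+r/4$. Write $W_x$ for $W(w)$ under assignment $x$, and note that

$$W_X=\frac1n\sum_{i\in T,\,j\in C}(w_i-w_j),\qquad W_x-W_{x^{ij}}=w_i-w_j .$$

Expand $E[W_X\varphi(W_X)]$ using the first identity. Pair the term indexed by $(x,i,j)$ with the term indexed by $(x^{ij},j,i)$. The two assignments are equally likely, and

$$\int(w_i-w_j)\varphi(W_x)\,d\mu_x-\int(w_i-w_j)\varphi(W_{x^{ij}})\,d\mu_{x^{ij}}\le\frac1r\int(w_i-w_j)^2d\mu_x+4\Theta_{ij}(x).$$

Summing, and then optimizing over $r$, gives

$$(13)\qquad E|W(w)|\le(E\|w\|^2)^{1/2}+\frac2nE\sum_{i\in T,\,j\in C}\Theta_{ij}(X).$$

Let $\theta_{ij}(x)$ be the total variation distance between $\rho_{x,\lambda}$ and $\rho_{x^{ij},\lambda}$. The laws of the slab differ by at most $\theta_{ij}$. The conditional laws of one draw differ by at most $2\theta_{ij}$, on average over the slab. Hence $\Theta_{ij}\le(2k+1)\theta_{ij}$.

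Reweighting a probability $\rho$ by a function $q$ with values in $(0,1]$ moves it by at most $\int(1-q)\,d\rho$ in total variation. Reweight $\rho_{x,\lambda}$ by $e^{-(\ell_i^C+\ell_j^T)/\lambda}$, and reweight $\rho_{x^{ij},\lambda}$ by $e^{-(\ell_i^T+\ell_j^C)/\lambda}$. The two results are the same probability. With $m_i=\min(1,\ell_i^T/\lambda)+\min(1,\ell_i^C/\lambda)$, it follows that

$$\theta_{ij}(x)\le\int(m_i+m_j)\,d\rho_{x,\lambda}+\int(m_i+m_j)\,d\rho_{x^{ij},\lambda}.$$

By the same pairing, and then Lemmas 1 and 2(a),

$$\frac1nE\sum_{i\in T,\,j\in C}\theta_{ij}(X)\le2E\int\sum_im_i\,d\rho_{X,\lambda}\le K\Big(\frac{n+\lambda d}\lambda+d\log n\Big).$$

Substitute in (13). □

### Completing the Argument

Let $\Lambda=2^L$ be the largest power of 2 not exceeding $n^{2/3}D^{-1/3}\log n$. Then $1\le\Lambda\le n$. Let $v^j$ be the prediction vector at temperature $2^j$, for $j=0,\dots,L$. We have

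$$\hat p-p=(\hat p-v^0)+\sum_{j=0}^{L-1}(v^j-v^{j+1})+(v^L-p).$$

Apply Lemma 3 to the first term, Lemma 6 to the sum, and Lemma 7 to the last term. Lemma 3 also gives

$$(E\|v^L-p\|^2)^{1/2}\le(E\|\hat p-p\|^2)^{1/2}+K\sqrt{\Lambda d+d\log n}.$$

There are at most $\log_2n$ steps, and the square roots in Lemma 6 form a geometric series. Therefore

$$E|W(\hat p-p)|\le(E\|\hat p-p\|^2)^{1/2}+K\big(D+\sqrt{\Lambda d\log n}+\Lambda^{-1}n\log n\big).$$

Each of the last two terms in parentheses is at most $2(nD)^{1/3}$. This proves (8).

### Summing up

THEOREM 1. *Suppose $\pi_T,\pi_C\ge\pi_0$. There is a constant $K$, depending only on $\pi_0$, such that (2), (3) and (4) hold for all $n$ and $d$, all covariates and responses, and all fits with tolerance at most 1. The same bounds hold for the control arm. In particular:*

(i) *The plug-in estimators of $\alpha^T$ and $\alpha^C$ are consistent, uniformly over populations and fits, if and only if $d=o(n)$.*

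(ii) *Their worst-case mean absolute error is of order $n^{-1/2}$ if $d\log^2n=O(\sqrt n)$, and is of larger order if $d/\sqrt n\to\infty$.*

(iii) *For $4\le d\le cn$,*

$$c\Big(\frac1{\sqrt n}+\frac dn\log\frac nd\Big)\le\sup E|\tilde\alpha^T-\alpha^T|\le K\Big(\frac1{\sqrt n}+\frac dn\log^2n\Big),$$

*where the supremum is over populations and fits.*

The upper bounds have just been proved. The lower bounds are (5) and (6).
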